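\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

\title[IF and GH convergence via the splitting theorem]{Intrinsic flat and Gromov-Hausdorff convergence via the splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

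\begin{abstract}
We give a simpler proof of the theorem of Matveev and Portegies that identifies the intrinsic flat and Gromov-Hausdorff limits of noncollapsing oriented manifolds with a lower Ricci bound, together with their constancy theorem. Curvature enters only through the Bishop-Gromov inequality and the splitting theorem.
\end{abstract}

\maketitle

Let $\cM=\cM(n,\Lambda,v,D)$ consist of the closed, connected, oriented Riemannian $n$-manifolds $M$ that satisfy
\[
\Ric_M\geq-(n-1)\Lambda,\qquad \hm^n(M)\geq v>0,\qquad \diam(M)\leq D.
\]
Matveev and Portegies \cite{MP} proved that on this class, intrinsic flat convergence and Gromov-Hausdorff convergence differ only by a choice of orientation. The purpose of this manuscript is to prove their result without the structure theory of noncollapsed limit spaces.

Sormani and Wenger \cite{SW-Weak} first showed that the two limits agree when the Ricci curvature is nonnegative, and Munn \cite{Munn} treated two-sided Ricci bounds. The general proof in \cite{MP} studies the degree of maps built from distance functions. It uses Colding's volume estimate for these maps \cite{Colding}, volume convergence and the full measure of the regular set \cite{CC-I}, and the connectedness of the almost regular set \cite{CC-II}, which rests on the singular set having codimension two. To take limits, it uses flat convergence of balls and an estimate for slices \cite{PS}.

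Later approaches cover more general spaces, and also build on the structure theory. Honda \cite{Honda} uses convergence of differential forms, Hessian estimates and the work of Colding and Naber \cite{CN}. Brena, Bru\`e and Pigati \cite{BBP}, and Cavallucci, Marti, Mondino and Perales \cite{CMMP}, study orientations through the manifold part of the space. Mondino and Perales \cite{MoP} combine the degree estimate of \cite{MP} with volume convergence and the transformation theorem for harmonic splitting maps.

To state the results, let $\cM^{GH}$ and $\cM^{IF}$ be the completions of $\cM$ in the two distances. Let $\cM^{IF/\iota}$ be the quotient of $\cM^{IF}$ by the isometric involution $\iota(X,d_X,T)=(X,d_X,-T)$. The following are the two main theorems of \cite{MP}.

\begin{theoremalph}\label{th:A}
Forgetting the current defines a homeomorphism
\[
F:\cM^{IF/\iota}\to\cM^{GH}.
\]
Moreover, every $(X,d_X,T)\in\cM^{IF}$ satisfies $\set(T)=X$ and $\|T\|=\hm^n$, and $T$ has multiplicity one $\hm^n$-almost everywhere.
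\end{theoremalph}

\begin{theoremalph}\label{th:B}
Suppose that $(X,d_X,T)\in\cM^{IF}$, and that an $n$-dimensional integral current $S$ on $X$ satisfies $\|\partial S\|(B_t(q))=0$ for a ball $B_t(q)\subset X$. Then on this ball $S=kT$ for some $k\in\Z$.
\end{theoremalph}

We derive both from one observation: any two almost Euclidean balls, whatever their positions and radii, are joined by a chain of almost Euclidean balls (Lemma~\ref{le:Chain}). The absolute degree of a cycle does not change along such a chain. In a manifold, we join a given ball to a tiny one, where the degree is one. This rules out cancellation in the limit. In the limit space, we join tiny balls around two different points. This gives the constancy theorem.

The chains are constructed by induction from the Bishop-Gromov inequality and the splitting theorem of Cheeger and Colding \cite{CC-Split}. The splitting theorem is already a prerequisite of the structure theory used in the proofs above. It says nothing about volume or orientation, and it also holds for collapsing sequences. We need no volume estimate for charts, no volume convergence, no information on the singular set and no slicing. Volume convergence in $\cM$ comes out as a consequence (Remark~\ref{re:Volume}).

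Several ideas are borrowed. From \cite{MP} we take the degree of a Gromov-Hausdorff approximation with respect to a current, and its use in bounding the mass and in comparing two currents. A degree argument for volume convergence appears earlier in \cite{Cheeger}. Matching approximations on neighboring balls by an orthogonal map is the basic step of Reifenberg's method, and gaining Euclidean factors by repeated blow-up is standard; see \cite{CC-I} for both. Honda \cite{Honda} propagates orientations along the interior of geodesics, by means of \cite{CN}. What is new, to our knowledge, is the direct proof of Lemma~\ref{le:Chain} and its use in place of the structure theory.

Section~\ref{se:Background} states the results we quote. Section~\ref{se:Degree} defines the degree of a current on a ball, and Section~\ref{se:Chains} constructs the chains. The theorems are proved in Section~\ref{se:Main}.

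\section{Background}\label{se:Background}

\subsection{Currents}

We write $I_n(Y)$ for the integral $n$-currents of Ambrosio and Kirchheim \cite{AK} on a complete metric space $Y$, and $\cur{M}$ for the current of an oriented manifold. For $S\in I_n(Y)$, bounded Borel $f$ and Lipschitz $u=(u_1,\dots,u_n)$,
\begin{equation}\label{eq:Mass}
|S(f,u)|\leq\prod_j\Lip(u_j)\int|f|\,d\|S\|.
\end{equation}
The value $S(f,u)$ is continuous under uniform convergence of $f$ and $u$ with $\Lip(u)$ bounded, and it vanishes if some $u_j$ is constant on $\{f\neq0\}$ \cite[Theorem 3.5]{AK}. For open $U$, the current $u_\#(S\llcorner U)$ is by definition given by a function in $L^1(\R^n,\Z)$. We also use three standard facts.

\smallskip
\noindent\emph{Compactness} (\cite[Theorems 5.2 and 8.5]{AK}, \cite[Theorem 1.4]{Wenger}). Integral cycles of bounded mass in a compact subset of a Banach space subconverge to an integral cycle, both weakly and in the flat distance of the Banach space. The mass of open sets is lower semicontinuous.

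\smallskip
\noindent\emph{Rectifiable spaces} (\cite[Theorem 2, Lemma 4 and Theorem 9]{Kirchheim}). Let $X$ be countably $\hm^n$-rectifiable with $\hm^n(X)<\infty$. At almost every $x$ we have $\hm^n(B_r(x))/(\omega_nr^n)\to1$ as $r\to0$, where $\omega_n$ is the volume of the unit ball of $\R^n$. For almost every $x$ there are also a compact $K\subset\R^n$, a bi-Lipschitz embedding $f:K\to X$ and a norm $N_x$ on $\R^n$, the tangent norm, such that $0$ and $x=f(0)$ are density points of $K$ and $f(K)$, and
\begin{equation}\label{eq:Norm}
d(f(\xi),f(\zeta))=N_x(\xi-\zeta)+o(|\xi|+|\zeta|).
\end{equation}

\smallskip
\noindent\emph{Representation} (\cite[Theorems 4.6, 9.1 and 9.5]{AK}). For an integral current $T$ on a compact space $X$, the set $\set(T)$ where $\|T\|$ has positive lower $n$-density is countably $\hm^n$-rectifiable, and $\|T\|=\theta\lambda\,\hm^n\llcorner\set(T)$. The multiplicity $\theta$ takes positive integer values, and the area factor $\lambda$ equals one where the tangent norm is Euclidean. If $\set(T)=X$ and $\theta=1$, then every $S\in I_n(X)$ equals $T\llcorner g$ for some integer-valued $g\in L^1(\|T\|)$.

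\subsection{Intrinsic flat convergence}

An integral current space $(X,d_X,T)$ is a metric space with a current $T\in I_n(\bar X)$ such that $\set(T)=X$. The intrinsic flat distance between two of them is the infimum of the flat distances between their currents, over all isometric embeddings into a common complete space. For precompact spaces it vanishes exactly when there is a current-preserving isometry \cite[Theorem 3.27]{SW-IF}, and such spaces are identified.

\subsection{Spaces with Ricci curvature bounded below}

Constants may depend on $n,\Lambda,v,D$ throughout. The Bishop-Gromov inequality gives, for $M\in\cM$,
\begin{equation}\label{eq:BG}
cr^n\leq\hm^n(B_r(x))\leq V(r)\qquad(0<r\leq D),
\end{equation}
where $c>0$, $V$ is continuous, and $V(r)/(\omega_nr^n)\to1$ as $r\to0$.

The \emph{splitting theorem} \cite[Theorem 6.64]{CC-Split} concerns a pointed Gromov-Hausdorff limit $Y$ of complete $n$-manifolds whose lower Ricci bounds tend to zero. It states that every line in $Y$ is a fiber $\R\times\{y'\}$ of an isometric splitting $Y=\R\times Y'$.

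Let $\cC$ be the class of all pointed limits of rescaled manifolds $\lambda_iM_i$, with $M_i\in\cM$ and $\lambda_i>0$. Its members are proper geodesic spaces, and it contains $\cM^{GH}$. It is closed under rescaling and change of base point, and it is compact in the pointed topology by Gromov's theorem. Let $\cC_k$ consist of the members of the form $\R^k\times W$, so that $\cC_0=\cC$. We record two properties.

\begin{enumerate}[(a)]
\item\label{it:Dim} Let $\R^k\times W\in\cC$. If $1\leq k<n$, then $W$ is unbounded. If $k=n$, then $W$ is a point.
\item\label{it:Blow} Let $Y_j=\R^k\times W_j\in\cC$, and let $w_j$ be the midpoint of a minimizing segment in $W_j$ whose length tends to infinity. Then every pointed limit of $(Y_j,(\xi_j,w_j))$ lies in $\cC_{k+1}$.
\end{enumerate}

Indeed, by \eqref{eq:BG}, the number of $s$-balls needed to cover an $R$-ball in $Y\in\cC$ is comparable to $(R/s)^n$ for $s<R<\diam(Y)$. This gives (\ref{it:Dim}). In (\ref{it:Blow}), the limit is $\R^k\times W$ with a line in $W$. Being unbounded, it arises from scale factors $\lambda_i\to\infty$, so it splits along this line. The Busemann function of the line depends only on the $W$-coordinate and changes at unit rate along the fibers. Hence the fibers have constant $\R^k$-coordinate, and $W$ itself splits.

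\subsection{Almost Euclidean balls}

Balls lie in proper geodesic spaces and come with a center and a radius. For $B=B_r(x)$ we put $tB=B_{tr}(x)$, and we write
\[
B_s(y)\prec B_r(x)\quad\text{if}\quad d(x,y)+s<r.
\]
Let $e(B)$ be the infimum of those $\epsilon$ for which some correspondence between $\bar B$ and $\bar B_r(0)\subset\R^n$ pairs $x$ with $0$ and distorts distances by at most $\epsilon r$. We call $B$ \emph{$\epsilon$-Euclidean} if $e(B)<\epsilon$. The function $e$ is scale invariant. It is jointly continuous in the pointed space and the radius, because closed balls in geodesic spaces are. Moreover,
\begin{equation}\label{eq:Sub}
e(B_s(y))\leq 5\,\frac rs\,e(B_r(x))\qquad\text{if }B_s(y)\prec B_r(x).
\end{equation}
To see this, take a correspondence of distortion $h$, and move a partner of $y$ by at most $h$ to a point $\zeta\in\bar B_{r-s}(0)$. Each point of $\bar B_s(y)$ or $\bar B_s(\zeta)$ has a partner within $2h$ of the other ball. Moving these partners into that ball adds at most $4h$ to the distortion.

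\section{The degree on a ball}\label{se:Degree}

Let $Y$ be a compact geodesic space, let $S\in I_n(Y)$, and let $U$ be open with $\|\partial S\|(U)=0$. Let $u:Y\to\R^n$ be Lipschitz with $|u|>\sigma>0$ on $\partial U$, and let $g\in L^1(\R^n,\Z)$ represent $u_\#(S\llcorner U)$. For $\varphi\in C_c^\infty(B_\sigma(0))$, the function $\chi_U\,\varphi\circ u$ is Lipschitz and supported in $U$. Writing $\hat u_j$ for $u$ with its $j$th component omitted, we get
\[
0=\partial S(\chi_U\,\varphi\circ u,\hat u_j)=S(\chi_U,\varphi\circ u,\hat u_j)=\pm\int g\,\partial_j\varphi .
\]
So $g$ is constant on $B_\sigma(0)$. Its value is the integer
\begin{equation}\label{eq:Deg}
\deg(S,U,u):=S(\chi_U\,\varphi\circ u,u),\qquad\text{where }\textstyle\int\varphi=1.
\end{equation}
This formula shows that the degree is additive in $S$, and that it is unchanged if $U$ is replaced by an open subset containing the same zeros of $u$. Composing $u$ with an orthogonal map changes at most the sign. Finally, if $|w-u|<|u|$ on $\partial U$, then $u$ and $w$ have the same degree, since \eqref{eq:Deg} is continuous and integer-valued along the linear homotopy.

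Fix $\eta=\eta(n)\in(0,1/100)$ with the following property: if two maps $u,w$ from a set into $\bar B_1(0)\subset\R^n$ satisfy
\[
\bigl||u(y)-u(z)|-|w(y)-w(z)|\bigr|\leq2\eta\qquad\text{for all }y,z,
\]
then $|w-J\circ u|<1/100$ for some isometry $J$ of $\R^n$. Such an $\eta$ exists. For counterexamples with $\eta\to0$, the images of $(u,w)$ would subconverge in the Hausdorff distance to the graph of an isometry between subsets of $\R^n$, and any such isometry extends to $\R^n$.

\begin{definition}
A \emph{chart} of $B=B_r(x)$ is a Lipschitz map $u:Y\to\R^n$ with
\[
|u(x)|<\eta r,\qquad\bigl||u(y)-u(z)|-d(y,z)\bigr|<\eta r\quad\text{for }y,z\in\bar B.
\]
Balls $B_r(x)$ and $B_s(y)$ are \emph{adjacent} if $d(x,y)+|r-s|<\min(r,s)/10$.
\end{definition}

On $\bar B$, the norm of a chart is within $2\eta r$ of $d(x,\cdot)$. So its degree on $B$ is defined, and can be computed with $\varphi$ supported in $B_{r/4}(0)$. Put $\epsilon_0=\eta/(3n)$.

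\begin{lemma}\label{le:Degree}
Every $\epsilon_0$-Euclidean ball $B=B_r(x)$ has a chart $u$. For such balls with $\|\partial S\|(B)=0$, the number $\Deg(S,B):=|\deg(S,B,u)|$ does not depend on $u$, is the same for adjacent balls, and satisfies
\begin{equation}\label{eq:DegMass}
\Deg(S,B)\leq C(n)\,r^{-n}\,\|S\|(B).
\end{equation}
\end{lemma}

\begin{proof}
Choose $h:\bar B\to\R^n$ with $h(x)=0$ and distortion less than $\epsilon_0r$. The functions $u_j(z)=\inf_{y\in\bar B}(h_j(y)+d(y,z))$ are $1$-Lipschitz and within $\epsilon_0r$ of $h_j$ on $\bar B$, so they form a chart. For this chart, \eqref{eq:DegMass} follows from \eqref{eq:Mass} and \eqref{eq:Deg}.

Now let $u,w$ be any charts of adjacent, possibly equal, balls $B,B'$. We may assume that $B=B_1(x)$ has the larger radius. Put $U=B_{1/2}(x)\subset B\cap B'$. The zeros of $u$ in $\bar B$ and of $w$ in $\bar B'$ lie in $U$, so both degrees can be computed on $U$. By the choice of $\eta$, we have $|w-J\circ u|<1/100$ on $\bar U$ for an isometry $J$. Evaluating at $x$ gives $|J(0)|<1/5$. If $O$ is the linear part of $J$, it follows that $|w-Ou|<1/4<|Ou|$ on $\partial U$. Hence the degrees agree up to sign.
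\end{proof}

\section{A consequence of the splitting theorem}\label{se:Chains}

We first recall why almost Euclidean balls occur everywhere.

\begin{lemma}\label{le:Exist}
For every $\delta>0$ there is $\rho\in(0,1)$ with the following property. For every ball $P$ of radius $s\leq\diam(Y)$ in a space $Y\in\cC$, there is a $\delta$-Euclidean ball $B\prec P$ of radius greater than $\rho s$.
\end{lemma}

\begin{proof}
Rescale so that $s=1$. By the compactness of $\cC$ and the continuity of $e$, it suffices to find some $\delta$-Euclidean $B\prec P$ whenever $Y$ is not a point. We do this for $Y=\R^k\times W$ by downward induction on $k$. If $k=n$, then $Y=\R^n$. If $k<n$, then $W$ is not a point, so $P$ contains a point whose $W$-coordinate is the midpoint of a segment. By (\ref{it:Blow}), a tangent cone at this point lies in $\cC_{k+1}$, and therefore contains a $\delta$-Euclidean ball. By continuity, so does $P$.
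\end{proof}

An \emph{$\epsilon$-chain in $Q$} is a finite sequence of $\epsilon$-Euclidean balls $B_i\prec Q$ in which consecutive balls are adjacent. All these conditions are strict inequalities. Hence a chain in a limit space lifts to all sufficiently close approximating spaces, and its two ends may be lifted to any prescribed balls converging to them.

\begin{lemma}\label{le:Chain}
For every $\epsilon\in(0,1)$ there is $\delta\in(0,\epsilon]$ such that, for every ball $Q$ in a space $Y\in\cC$, any two $\delta$-Euclidean balls $A,B\prec Q$ are joined by an $\epsilon$-chain in $4Q$.
\end{lemma}

The idea is to slide a ball along a segment from $A$ to $B$, keeping it small compared with its distance to the endpoints. The sliding ball then almost splits off one more line, so induction applies inside it.

\begin{proof}
We find a constant $\delta_k$ that works for all $Y\in\cC_k$, by downward induction on $k$. Since $\cC_n=\{\R^n\}$, we can take $\delta_n=\epsilon$. Let $k<n$, and let $\rho$ be given by Lemma~\ref{le:Exist} for $\delta_{k+1}/2$. A \emph{core} of a ball $P$ of radius $s$ is a $(\delta_{k+1}/2)$-Euclidean ball $P'\prec P$ of radius greater than $\rho s$.

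We claim that there is $L\geq8$ with the following property.
\begin{itemize}
\item[$(*)$] Let $P=B_s((\xi,w))$ be a ball in $\R^k\times W\in\cC$, where $w$ is the midpoint of a minimizing segment of length $2Ls$. Then any two cores of $P$ are joined by an $\epsilon$-chain in $8P$.
\end{itemize}
Otherwise, take counterexamples with $L\to\infty$, rescaled so that $s=1$. By (\ref{it:Blow}), they subconverge to a ball $P$ in a member of $\cC_{k+1}$, and the two cores subconverge to $\delta_{k+1}$-Euclidean balls $\prec2P$. By induction, these are joined by an $\epsilon$-chain in $8P$. Lifting this chain gives a contradiction.

Put $\delta_k=\epsilon\rho/(40L)$. In $Y=\R^k\times W$, write
\[
Q=B_r((0,o)),\qquad A=B_a((\alpha,p)),\qquad B=B_b((\beta,q)),\qquad a\geq b.
\]
Some point of $W$ has distance $a/2$ from $p$. This follows from (\ref{it:Dim}) if $k\geq1$, and from $e(A)<1/2$ if $k=0$. Taking for $p'$ either this point or $p$, we arrange that
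\[
d(p,p')\leq a/2,\qquad\ell:=d(p',q)\geq a/4.
\]
Let $\gamma:[0,\ell]\to W$ be a minimizing segment from $p'$ to $q$. Its endpoints lie in $B_r(o)$, so $\ell<2r$ and $\gamma$ stays in $B_{2r}(o)$. Consider the family of balls
\[
P=B_s((\xi,\gamma(t))),\qquad|\xi|<r,\quad0<Ls\leq\min(t,\ell-t).
\]
Each satisfies $8P\prec4Q$ and has a core by Lemma~\ref{le:Exist}.

Call two balls equivalent if they are joined by an $\epsilon$-chain in $4Q$. By $(*)$, the cores of a given $P$ lie in one equivalence class. This class is locally constant in $(\xi,t,s)$, because a core remains a core when $P$ is slightly perturbed. The parameter set is convex, so all cores of all balls in the family are equivalent.

The family contains the balls
\[
B_{a/(8L)}\bigl((\alpha,\gamma(a/8))\bigr)\prec A,\qquad B_{b/(8L)}\bigl((\beta,\gamma(\ell-b/8))\bigr)\prec B.
\]
Let $A'$ and $B'$ be cores of these. Deform $A'$ into $A$ by moving the center along a segment and increasing the radius, both at constant speed. The intermediate balls are $\prec A$ and have radius greater than $\rho a/(8L)$. By \eqref{eq:Sub} and the choice of $\delta_k$, they are $\epsilon$-Euclidean. Thus $A$ is equivalent to $A'$. In the same way $B$ is equivalent to $B'$, and hence to $A$.
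\end{proof}

From now on, $\delta$ is the constant of Lemma~\ref{le:Chain} for $\epsilon=\epsilon_0$.

\begin{lemma}\label{le:Const}
Let $Y\in\cC$ be compact, and let $S\in I_n(Y)$ satisfy $\|\partial S\|(4Q)=0$ for a ball $Q$. Then $\Deg(S,B)$ is the same for all $\delta$-Euclidean balls $B\prec Q$. In particular, $\Deg(\cur{M},B)=1$ for every $\delta$-Euclidean ball $B$ in a manifold $M\in\cM$.
\end{lemma}

\begin{proof}
The first statement combines Lemmas~\ref{le:Degree} and \ref{le:Chain}. For the second, take $Q$ of large radius and compare $B$ with a sufficiently small ball in $M$. That ball is $\delta$-Euclidean, and normal coordinates give a chart of degree $\pm1$.
\end{proof}

\section{Proof of the main theorems}\label{se:Main}

As in \cite{MP}, both theorems follow from a statement about sequences.

\begin{theorem}\label{th:Main}
Let $M_i\in\cM$ have Gromov-Hausdorff limit $X$, and realize the convergence as Hausdorff convergence in a $w^*$-separable dual Banach space $Z$. Then a subsequence of $\cur{M_i}$ converges in the flat distance to a cycle $T\in I_n(X)$, and
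\begin{enumerate}[(i)]
\item\label{it:Set} $\set(T)=X$,
\item\label{it:Mass} $\|T\|=\hm^n$ on $X$,
\item\label{it:Mult} $T$ has multiplicity one $\hm^n$-almost everywhere,
\item\label{it:Const} every $S\in I_n(X)$ with $\|\partial S\|(B_t(q))=0$ is an integer multiple of $T$ on $B_t(q)$.
\end{enumerate}
\end{theorem}

We first deduce Theorems~\ref{th:A} and \ref{th:B}. By Gromov's compactness theorem and Theorem~\ref{th:Main}, every sequence in $\cM$ subconverges in both distances to some $(X,d_X,T)$ satisfying (\ref{it:Set})--(\ref{it:Const}). Hence $\cM^{IF}$ is compact and all its elements arise in this way. This gives Theorem~\ref{th:B} and the second sentence of Theorem~\ref{th:A}, and shows that $F$ is well-defined and onto.

If two elements have the same underlying space, then (\ref{it:Const}) with $t>D$ gives $T'=kT$ for their currents, and (\ref{it:Mass}) forces $k=\pm1$. So $F$ is injective. For continuity, let $(X_j,d_j,T_j)\to(X,d_X,T)$ in $\cM^{IF}$, and choose $M_j\in\cM$ within $1/j$ of the $j$th space in both distances. Then $(X,d_X,T)$ is the intrinsic flat limit of $M_j$. By Theorem~\ref{th:Main}, every subsequential Gromov-Hausdorff limit of $M_j$ is isometric to $X$, so $X_j\to X$. Thus $F$ is a continuous bijection between compact metric spaces, and hence a homeomorphism.

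\begin{proof}[Proof of Theorem~\ref{th:Main}]
The cycles $\cur{M_i}$ have bounded mass and lie in the compact set $X\cup\bigcup_iM_i$. So a subsequence converges, weakly and in the flat distance, to an integral cycle $T$. By lower semicontinuity of the mass and \eqref{eq:BG}, $T$ is supported in $X$ and $\|T\|(B_r(x))\leq V(r)$. Also $\diam(X)>0$, by \eqref{eq:BG} and the lower volume bound.

We claim that
\begin{equation}\label{eq:One}
\Deg(T,B)=1\qquad\text{for every $\delta$-Euclidean ball $B=B_r(x)$ in $X$.}
\end{equation}
Extend a chart $u$ of $B$ to a Lipschitz map on $Z$, and choose $x_i\in M_i$ with $x_i\to x$. For large $i$, the ball $B^i=B_r(x_i)$ in $M_i$ is $\delta$-Euclidean and has $u$ as a chart. Let $\varphi\in C_c^\infty(B_{r/4}(0))$ have integral one. Let $\psi:Z\to[0,1]$ be Lipschitz, equal to $1$ within distance $r/2$ of $x$ and to $0$ beyond distance $3r/4$. Then $\psi\,\varphi\circ u$ equals $\chi_B\,\varphi\circ u$ on $X$, and equals $\chi_{B^i}\,\varphi\circ u$ on $M_i$ for large $i$. By \eqref{eq:Deg} and weak convergence,
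\[
\deg(T,B,u)=\lim_{i\to\infty}\deg(\cur{M_i},B^i,u).
\]
Now \eqref{eq:One} follows from Lemma~\ref{le:Const}.

By Lemma~\ref{le:Exist}, \eqref{eq:One} and \eqref{eq:DegMass}, there is $c'>0$ such that
\begin{equation}\label{eq:Ahlfors}
c'r^n\leq\|T\|(B_r(x))\leq V(r)\qquad(x\in X,\ 0<r\leq\diam(X)).
\end{equation}
This proves (\ref{it:Set}), and so $X$ is countably $\hm^n$-rectifiable. It also shows that $\hm^n$ is comparable to $\|T\|$. In particular $\hm^n$ is finite and doubling on $X$, and the Lebesgue differentiation theorem holds.

Next, consider a point $x$ at which \eqref{eq:Norm} holds. Since $0$ and $x$ are density points for doubling measures, $K$ and $f(K)$ are $o(r)$-dense in $B_r(0)$ and $B_r(x)$. Hence $(r^{-1}X,x)$ converges to $(\R^n,N_x)$ as $r\to0$, and this normed space belongs to $\cC$. All its balls have the same value of $e$, which must be zero by Lemma~\ref{le:Exist}. So $N_x$ is Euclidean, and
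\begin{equation}\label{eq:Reg}
\lim_{r\to0}e(B_r(x))=0\qquad\text{for $\hm^n$-almost every }x\in X.
\end{equation}
The area factor is therefore one, and $\|T\|=\theta\,\hm^n$. At almost every $x$, the positive integer $\theta(x)$ is the limit of $\|T\|(B_r(x))/(\omega_nr^n)$, which is at most one by \eqref{eq:Ahlfors}. This proves (\ref{it:Mass}) and (\ref{it:Mult}).

Finally, let $S$ be as in (\ref{it:Const}), and write $S=T\llcorner g$ with $g\in L^1(X,\Z)$. Let $Q$ be a ball with $4Q\subset B_t(q)$, and let $x\in Q$ be a Lebesgue point of $g$ at which the limit in \eqref{eq:Reg} is zero. The integral current $S_x=S-g(x)T$ has no boundary in $4Q$, and
\[
\|S_x\|(B_r(x))=\int_{B_r(x)}|g-g(x)|\,d\hm^n=o(r^n).
\]
By \eqref{eq:DegMass}, the integer $\Deg(S_x,B_r(x))$ vanishes for small $r$. Fix a $\delta$-Euclidean ball $B\prec Q$ and a chart $u$ of $B$, both independent of $x$. Lemma~\ref{le:Const} gives $\deg(S_x,B,u)=0$. In view of \eqref{eq:One}, this means that
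\[
g(x)=\frac{\deg(S,B,u)}{\deg(T,B,u)}.
\]
So $g$ is almost everywhere constant on $Q$. Such balls $Q$ cover the connected set $B_t(q)$, and (\ref{it:Const}) follows.
\end{proof}

\begin{remark}\label{re:Volume}
Let $\nu$ be a weak limit of the volume measures along the subsequence in Theorem~\ref{th:Main}. The definition of mass gives $\nu\geq\|T\|=\hm^n$, while $\nu(B_r(x))\leq V(r)$ gives $\nu\leq\hm^n$ by differentiation. For the class $\cM$, we thus recover the volume convergence theorem of Colding \cite{Colding} and of Cheeger and Colding \cite[Theorem 5.9]{CC-I}.
\end{remark}

\end{document}
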